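\documentclass[a4paper,11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=22mm, bottom=23mm, left=22mm, right=22mm]{geometry}
\usepackage[bookmarks=false,hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{A short proof of the KAMAK tree conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Which digraphs are contained in every digraph of sufficiently large minimum out-degree? Hons, Klimo\v{s}ov\'{a}, Kucheriya, Mik\v{s}an\'{i}k, Tkadlec and Tyomkyn showed that only the so-called grounded forests can have this property, and conjectured that all of them do. Christoph and Steiner proved the conjecture, with an out-degree bound that is more than doubly exponential in the order of the forest. We give a short, elementary and self-contained proof. It shows that minimum out-degree $2k^2$ forces every grounded tree on $k$ vertices, which also answers a question of Christoph and Steiner.
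\end{abstract}

\section{Introduction}

Large minimum degree forces many substructures in a graph. For digraphs of large minimum out-degree, the corresponding statements tend to be either false or much harder. Here are two examples.

\begin{itemize}
\item Minimum degree three forces an even cycle in a graph. However, Thomassen~\cite{Thomassen85} showed that no constant lower bound on the out-degrees forces an even directed cycle.
\item Minimum degree $O(t^2)$ forces a subdivision of $K_t$~\cite{Bollobas98,Komlos96}. Mader~\cite{Mader85} conjectured in 1985 that large minimum out-degree forces a subdivision of any given transitive tournament. A proof was announced only in 2026, by Chang, Cheng, Wang and Wei~\cite{Chang26}.
\end{itemize}

This paper deals with the directed counterpart of an even more basic fact: any forest can be embedded greedily into any graph of large enough minimum degree. Following Hons, Klimo\v{s}ov\'{a}, Kucheriya, Mik\v{s}an\'{i}k, Tkadlec and Tyomkyn~\cite{Hons25}, call a digraph $F$ \emph{$\delta^+$-enforcible} if, for some $d$, all digraphs of minimum out-degree at least $d$ contain a copy of $F$. A \emph{height function} of an oriented forest $F$ is a map $h:V(F)\to\mathbb{Z}$ that increases by exactly one along every arc. An oriented forest or tree is \emph{grounded} if it has a height function under which all vertices of in-degree at least two receive the same value. Hons et al.\ found the following necessary condition.

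\begin{theorem}[cf.~\cite{Hons25}, Theorem~1.3]\label{thm:hons}
A digraph that is not a grounded forest is not $\delta^+$-enforcible.
\end{theorem}

Their \emph{KAMAK tree conjecture}~\cite[Conjecture~1.4]{Hons25} asserts that, conversely, all grounded trees are $\delta^+$-enforcible. It was proved by Christoph and Steiner~\cite{CS25}. Their proof works in a class of auxiliary host digraphs, called broom digraphs, which are thinned out by means of the Lov\'{a}sz local lemma and several Ramsey-type arguments. The thinning is repeated for each vertex of the tree, and leads to an out-degree bound of $2^{(Ck)^k}$ for trees on $k$ vertices. They asked whether the true dependence on $k$ is polynomial, exponential or doubly exponential.

We prove the conjecture using only two short lemmas, each applied once, and a greedy embedding. The resulting bound is quadratic.

\begin{theorem}\label{thm:main}
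Let $T$ be a grounded tree on $k$ vertices. Then every digraph of minimum out-degree at least $2k^2$ contains a copy of $T$. In particular, $T$ is $\delta^+$-enforcible.
\end{theorem}

This covers forests as well. Given a grounded forest, shift the heights so that all vertices of in-degree at least two have height $0$ and every component has a vertex of height $0$. Then add a new vertex of height $-1$ with an arc to one vertex of height $0$ in each component. The result is a grounded tree containing the forest. Together with Theorem~\ref{thm:hons}, we thus recover the characterization from~\cite{CS25}.

\begin{corollary}
The $\delta^+$-enforcible digraphs are exactly the grounded forests.
\end{corollary}

Our starting point is the argument by which Hons et al.~\cite[Section~3]{Hons25} proved a special case of their conjecture. They consider the centers of large \emph{spiders} (subdivided in-stars), which exist by a theorem of Aboulker, Cohen, Havet, Lochet, Moura and Thomass\'{e}~\cite{Aboulker19}. Starting from the set of these centers, they build a sequence of layers in which each vertex has many out-neighbors in the preceding layer, and then embed greedily. The legs of their spiders need not run through the layers, so the embedding cannot be continued from a leg to further centers. Our main observation, Lemma~\ref{lem:clean}, is that this difficulty disappears in a suitable arc-minimal subdigraph. Deleting arcs in order to control where walks of a given length end is also the idea behind the typed digraphs of~\cite{CS25}. Our other lemma, Lemma~\ref{lem:hub}, is a quantitative form of the result on spiders from~\cite{Aboulker19}, and we prove it from scratch.

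\paragraph*{Organization.} Section~\ref{sec:aux} introduces \emph{hubs}, our substitute for centers of spiders, and contains the two lemmas. Section~\ref{sec:proof} derives Theorem~\ref{thm:main} from them. Neither section relies on any outside result.

\paragraph*{Notation and Terminology.} Digraphs are finite and non-empty and have no loops or parallel arcs; two opposite arcs are allowed. We write $V(D)$ and $A(D)$ for the sets of vertices and arcs of $D$, $d_D^+(v)$ for the out-degree of $v$, and $\delta^+(D)$ for the minimum out-degree. Walks may repeat vertices, paths may not, and the length of either is its number of arcs. An \emph{embedding} of one digraph into another is an injective map between their vertex sets that sends arcs to arcs. Finally, $[\ell]:=\{1,\ldots,\ell\}$.

\section{Auxiliary lemmas}\label{sec:aux}

Throughout this section, we fix positive integers $k$ and $\ell$. Later, $k$ will be the order of the tree, and one may think of $\ell$ as being equal to $k$. The vertices of in-degree at least two will be mapped to vertices of the following kind.

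\begin{definition}[Hub]
A vertex $v$ of a digraph $D$ is a \emph{hub} of $D$ if, for every set $S\subseteq V(D)\setminus\{v\}$ with $|S|<k$, there is a directed path of length $\ell$ in $D$ that ends in $v$ and avoids $S$.
\end{definition}

We first show that hubs exist. The proof begins with a standard degeneracy ordering.

\begin{lemma}\label{lem:hub}
Every digraph $D$ with $\delta^+(D)\ge k\ell$ has a hub.
\end{lemma}

\begin{proof}
Suppose not. Then for every vertex $v$ there is a set $S(v)\subseteq V(D)\setminus\{v\}$ of size at most $k-1$ that meets all directed paths of length $\ell$ ending in $v$. By averaging, every non-empty $X\subseteq V(D)$ contains a vertex that lies in $S(v)$ for at most $k-1$ vertices $v\in X$. Starting from $X=V(D)$, remove such vertices one at a time, and write $u\prec v$ if $u$ is removed before $v$. Then for every vertex $u$, the set
\[
F(u):=\{u\}\cup\{v\in V(D)\mid u\prec v\text{ and }u\in S(v)\}
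\]
has size at most $k$.

Construct an infinite directed walk $v_0,v_1,v_2,\ldots$ by picking $v_0$ arbitrarily and, for $t\ge1$, letting $v_t$ be an out-neighbor of $v_{t-1}$ such that
\begin{equation}\label{eq:walk}
v_t\notin F(v_j)\qquad\text{whenever }\max\{0,t-\ell\}\le j<t.
\end{equation}
This is possible because at most $k\ell$ vertices are excluded, and one of them, namely $v_{t-1}$, is not an out-neighbor of $v_{t-1}$. Since $u\in F(u)$ for all $u$, any $\ell+1$ consecutive vertices of the walk are distinct.

Let $v$ be the $\prec$-largest vertex that is visited infinitely often. As $D$ is finite, we can choose $t\ge \ell$ with $v_t=v$ so large that each of $v_{t-\ell},\ldots,v_{t-1}$ is also visited infinitely often. Now $v_{t-\ell},\ldots,v_t$ is a directed path of length $\ell$ ending in $v$, so $v_j\in S(v)$ for some $t-\ell\le j<t$. By the choice of $v$ we have $v_j\prec v$. Hence $v_t=v\in F(v_j)$, contradicting~\eqref{eq:walk}.
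\end{proof}

For $0\le i\le\ell$, let $R_i(D)$ be the set of vertices from which some directed walk of length exactly $i$ in $D$ leads to a hub of $D$. Thus $R_0(D)$ is the set of hubs, and for $i\in[\ell]$, a vertex lies in $R_i(D)$ if and only if it has an out-neighbor in $R_{i-1}(D)$. These sets may overlap. If $H$ is a spanning subdigraph of $D$, then every hub of $H$ is a hub of $D$, and therefore
\begin{equation}\label{eq:monotone}
R_i(H)\subseteq R_i(D)\qquad\text{for }0\le i\le \ell.
\end{equation}
The second lemma improves ``an out-neighbor'' to ``$k$ out-neighbors''.

\begin{lemma}\label{lem:clean}
Every digraph $D$ with $\delta^+(D)\ge 2k\ell$ has a spanning subdigraph $H$ with $\delta^+(H)\ge k\ell$ in which, for each $i\in[\ell]$, every vertex of $R_i(H)$ has at least $k$ out-neighbors in $R_{i-1}(H)$.
\end{lemma}

\begin{proof}
Consider the spanning subdigraphs $H$ of $D$ such that
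\begin{equation}\label{eq:budget}
d_H^+(v)\ge k\ell+k\cdot\bigl|\{j\in[\ell]\mid v\in R_j(H)\}\bigr|\qquad\text{for every }v\in V(D).
\end{equation}
The digraph $D$ itself is one of them. Let $H$ be one with the fewest arcs. Clearly $\delta^+(H)\ge k\ell$.

Suppose that for some $i\in[\ell]$, a vertex $u\in R_i(H)$ sends fewer than $k$ arcs of $H$ to $R_{i-1}(H)$. There is at least one such arc, since $u\in R_i(H)$. Delete all of them and call the resulting digraph $H'$. By~\eqref{eq:monotone}, we have $R_j(H')\subseteq R_j(H)$ for all $j$, so passing from $H$ to $H'$ does not increase the right-hand side of~\eqref{eq:budget} at any vertex. The left-hand side changes only at $u$, where it drops by less than $k$. But in $H'$, the vertex $u$ has no out-neighbor in $R_{i-1}(H')\subseteq R_{i-1}(H)$. Hence $u\notin R_i(H')$, and the right-hand side at $u$ drops by at least $k$. So $H'$ also satisfies~\eqref{eq:budget}, contrary to the choice of $H$.
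\end{proof}

\section{Embedding the tree}\label{sec:proof}

We now embed the tree greedily into the subdigraph provided by Lemma~\ref{lem:clean}. We move forwards along one arc at a time, and backwards along an entire directed path at a time.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a height function $h$ of $T$ such that all vertices of in-degree at least two have height $0$, and such that at least one vertex $x_0$ has height $0$. Let $\ell\in[k]$ be such that $h(x)\ge-\ell$ for all $x\in V(T)$; since $T$ is connected, $\ell=k$ will do. We show that every digraph $D$ with $\delta^+(D)\ge 2k\ell$ contains a copy of $T$.

Let $H\subseteq D$ be given by Lemma~\ref{lem:clean}. Put $R_i:=R_i(H)$ for $0\le i\le\ell$ and $R_i:=V(H)$ for $i<0$. Then, in $H$,
\begin{equation}\label{eq:forward}
\text{for each integer $i\le\ell$, every vertex of $R_i$ has at least $k$ out-neighbors in $R_{i-1}$.}
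\end{equation}
Indeed, for $i\in[\ell]$ this is the conclusion of Lemma~\ref{lem:clean}, and for $i\le0$ it follows from $\delta^+(H)\ge k$.

Call an embedding $\iota$ of a subtree $T'\subseteq T$ into $H$ \emph{good} if
\begin{itemize}
\item[(a)] $\iota(x)\in R_{-h(x)}$ for every $x\in V(T')$, and
\item[(b)] every arc of $T$ from $V(T)\setminus V(T')$ to $V(T')$ ends in a vertex of height $0$.
\end{itemize}
By Lemma~\ref{lem:hub}, $H$ has a hub, and mapping $x_0$ to it gives a good embedding of a one-vertex subtree. Take a good embedding $\iota$ of a subtree $T'$ with as many vertices as possible, and suppose that $T'\neq T$. Then the set $U:=\iota(V(T'))$ of used vertices has size less than $k$, and some $x\in V(T')$ is adjacent in $T$ to some $y\notin V(T')$. There are two cases, according to the direction of the arc between them.

\medskip\noindent\textbf{Case 1.} $(x,y)\in A(T)$.

By (a) and~\eqref{eq:forward}, the vertex $\iota(x)$ has at least $k$ out-neighbors in $R_{-h(x)-1}=R_{-h(y)}$. Add $y$ and the arc $(x,y)$ to $T'$, and map $y$ to one of these out-neighbors outside $U$. This gives an embedding satisfying (a). Condition (b) is preserved too, because if $y$ has an in-neighbor other than $x$, then $h(y)=0$.

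\medskip\noindent\textbf{Case 2.} $(y,x)\in A(T)$.

By (b) we have $h(x)=0$, so by (a) the vertex $\iota(x)$ is a hub of $H$. Applying the definition of a hub with $S=U\setminus\{\iota(x)\}$, we find a directed path $v_\ell,\ldots,v_1,\iota(x)$ in $H$ with $v_1,\ldots,v_\ell\notin U$. This path itself shows that $v_i\in R_i$ for all $i\in[\ell]$.

Let $y_m,\ldots,y_1,x$ be a longest directed path in $T$ subject to $y_1=y$. The vertices $y_1,\ldots,y_m$ lie outside $T'$, since deleting the arc $(y,x)$ from the tree $T$ separates them from $T'$. Moreover, $h(y_i)=-i$ for all $i\in[m]$, and so $m\le\ell$. Add this path to $T'$ and map $y_i$ to $v_i$ for all $i\in[m]$. This gives an embedding satisfying (a). To check (b), note that $y_m$ has no in-neighbor in $T$, as the path is longest, and that for $1\le i<m$ the only in-neighbor of $y_i$ is $y_{i+1}$, as $h(y_i)\neq0$. Thus no new vertex has an in-neighbor outside the enlarged subtree, and (b) is preserved.

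\medskip
In both cases we have found a good embedding of a larger subtree, which is a contradiction. Hence $T'=T$, and $\iota$ embeds $T$ into $H\subseteq D$.
\end{proof}

\section{Concluding remarks}

As in~\cite{CS25}, write $d_k$ for the least minimum out-degree that forces all grounded trees on $k$ vertices. For $k\ge 2$, the complete digraph on $k-1$ vertices and Theorem~\ref{thm:main} give
\[
k-1\le d_k\le 2k^2.
\]
Our proof in fact gives the bound $2k\ell$ for a grounded tree whose heights differ by at most $\ell$, which is linear in $k$ for fixed $\ell$. We do not know whether $d_k=O(k)$.

Spiders are a natural test case. Applying Lemma~\ref{lem:hub} with $k=p\ell$ and choosing the legs one after another, we see that minimum out-degree $p\ell^2$ forces a spider with $p$ legs of length $\ell$. The giant spider conjecture of Hons et al.~\cite{Hons25} predicts that $p\ell$ suffices, and Gutowski and Kucheriya~\cite{Gutowski26} confirmed this for $\ell=2$.

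\end{document}
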